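\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}

\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tv}[1]{\|#1\|_{\rm TV}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Hyp}{Hyp}

\title{Measure-valued P\'olya urns and independent sampling:\\ a dichotomy in total variation}
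\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $n$ colours from a measure-valued P\'olya urn, balanced or not, and forget their order. We determine when the result can be told apart from $n$ independent samples of the equilibrium law~$\pi$.

There are two alternatives. If the replacement kernel has a square-integrable density and its non-principal spectrum lies in $\{\Re z<1/2\}$, the two laws are mutually contiguous, and their log-likelihood ratio is an explicit quadratic statistic up to $o(1)$. In every other case they are asymptotically singular.

For kernels with a density bounded above and below, we also describe critical and large urns: the same formula holds once $\pi$ is replaced by a random density in a finite-dimensional space. It follows that limit theorems for symmetric statistics of independent samples transfer to the urn. We also obtain a necessary and sufficient condition for the draws to satisfy de Finetti's theorem up to $o(1)$ in total variation.
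\end{abstract}

\section{Introduction}

\subsection{P\'olya urns with finitely and infinitely many colours}

In a $d$-colour P\'olya urn, a ball is sampled uniformly at each step, and its colour selects the row of a replacement matrix that is added to the composition. The basic limit theorem is the following.

\begin{thm}[Athreya \& Karlin \cite{AK}, Janson \cite{J04}]\label{th:classical}
Assume that the replacement matrix is non-negative and irreducible, with Perron eigenvalue $\lambda_1$. The proportions of the colours converge almost surely to the normalised left Perron eigenvector. If every other eigenvalue has real part less than $\lambda_1/2$, the composition satisfies a central limit theorem with normalisation $\sqrt n$.
\end{thm}

In the last case the urn is called \emph{small}. It is \emph{critical} or \emph{large} when the second largest real part equals or exceeds $\lambda_1/2$.

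Bandyopadhyay \& Thacker \cite{BT} and Mailler \& Marckert \cite{MM} extended the model to a Polish space of colours, the composition becoming a measure, and proved laws of large numbers. Almost sure versions are due to Mailler \& Villemonais \cite{MV}, Bandyopadhyay, Janson \& Thacker \cite{BJT} and Janson \cite{J21}. Janson, Mailler \& Villemonais \cite{JMV} found the fluctuations of balanced urns and left the unbalanced case open.

These theorems concern integrals of test functions. With finitely many colours, finitely many such integrals determine the composition. With infinitely many colours, their limits say little about the extreme colours, the distances between colours, or any other fine feature of the urn. To our knowledge, the law of the whole urn has been described only when the draws are exchangeable. This is the case for the urn of Blackwell \& MacQueen \cite{BM} and for a rigid family of relatives \cite{BDLPR,SS}, where the draws are conditionally i.i.d.

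\subsection{The main ideas and results in this paper}

We describe in total variation the law of the multiset of the first $n$ draws, for urns that are not exchangeable. The order has to be forgotten: the $k$-th predictive law typically differs from its limit by at least $k^{-1/2}$, and these deviations are not square-summable.

Theorem~\ref{th:main} gives a necessary and sufficient condition for the multiset to be contiguous to an i.i.d.\ sample, together with the likelihood ratio. Theorem~\ref{th:large} treats critical and large urns. Their consequences, Corollaries~\ref{cor:transfer} and~\ref{cor:finetti}, apply to arbitrary symmetric statistics.

The proof cuts the sequence of draws at time $m\approx\eps n$. The \emph{late} draws are a perturbation of independent ones, and their likelihood ratio converges to a Girsanov exponential. Forgetting the order amounts to conditioning this exponential on the endpoint of a Brownian motion.

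The \emph{early} draws are hidden among the late ones, one at a time, as in Lindeberg's method. In a large urn they determine the leading fluctuation, so they cannot be replaced by samples of the equilibrium law. We replace each by a conditionally independent copy instead. The cost of the $k$-th replacement is the product of two factors. The first, $k^{-1/2}$, bounds the dependence between this draw and the entire future. The second, $n^{-1/2}$, bounds the visibility of one point among $n$. The total cost is thus of order $\sqrt\eps$, whatever the spectrum.

\subsection{Definition of the model and the dichotomy}

Let $\PP$ be a Polish space, $\MM_0$ a finite non-zero measure on $\PP$, and $\RR=(\RR_x,x\in\PP)$ a kernel of finite non-negative measures. Given the past $\FF_n$, the colour $X_{n+1}$ has law $\MM_n/\MM_n(\PP)$, and $\MM_{n+1}=\MM_n+\RR_{X_{n+1}}$. We study
\[
N_n=\sum_{k=1}^n\delta_{X_k},
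\]
which determines the composition $\MM_n=\MM_0+N_n\RR$. Let $b(x)=\RR_x(\PP)$. The urn is balanced if $b$ is constant. We assume throughout:

\begin{Hyp}\label{h1}
We have $0<\inf b\le\sup b<\infty$, and $\pi\RR=\pi$ for some probability measure $\pi$.
\end{Hyp}

\begin{Hyp}\label{h2}
The measure $\MM_0$ has a density in $L^2(\pi)$. If the urn is not balanced, every set of positive $\pi$-measure is charged by $\MM_0\RR^j$ for some $j\ge0$.
\end{Hyp}

If $\pi\RR=\lambda\pi$, dividing $\MM_0$ and $\RR$ by $\lambda$ does not change the draws, so the eigenvalue $1$ is only a normalisation. All densities are taken with respect to $\pi$, and $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\pi)$. The operator $Rf(x)=\RR_x(f)$ is bounded on $L^2(\pi)$, because $(Rf)^2\le b\,R(f^2)$. It preserves $H=\{f\in L^2(\pi):\pi(f)=0\}$. Consider the two conditions
\begin{itemize}
\item[(HS)] $\pi(dx)\RR_x(dy)=r(x,y)\,\pi(dx)\pi(dy)$ with $r\in L^2(\pi\otimes\pi)$, that is, $R$ is Hilbert--Schmidt;
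\item[(S)] the spectrum of $R$ on $H$ is contained in $\{\Re z<1/2\}$.
\end{itemize}
Under (S), define an operator $\Sigma$ on $H$ by
\begin{equation}\label{eq:Sigma}
\ip f{\Sigma g}=\int_0^\infty e^{-s}\ip{e^{sR}f}{e^{sR}g}\,ds .
\end{equation}
We shall see that, if (HS) also holds, $K=I-\Sigma^{-1}$ is Hilbert--Schmidt. Let $K(x,y)$ be its kernel, $(\kappa_j)$ its eigenvalues, and $\det_2(I-K)=\prod_j(1-\kappa_j)e^{\kappa_j}$ its Carleman--Fredholm determinant. For a configuration $\sum_{i\le n}\delta_{x_i}$, and for independent standard Gaussian variables $G_j$, set
\begin{equation}\label{eq:rho}
\rho_n={\det}_2(I-K)^{1/2}\exp\Big(\frac1{2n}\sum_{i\ne j}K(x_i,x_j)\Big),\qquad
\rho={\det}_2(I-K)^{1/2}\exp\Big(\frac12\sum_j\kappa_j(G_j^2-1)\Big).
\end{equation}

Let $P_n$ be the law of $N_n$. For a probability density $q$, let $Q_n^q$ be the law of $\sum_{i\le n}\delta_{Y_i}$, where the $Y_i$ are i.i.d.\ with density $q$, and write $Q_n=Q_n^1$. We set $\tv\mu=\sup_{|F|\le1}|\mu(F)|$, so that singular laws are at distance $2$. Two sequences of laws are \emph{mutually contiguous} if the same sequences of events have vanishing probability under both.

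\begin{thm}\label{th:main}
Assume Hyp~\ref{h1} and Hyp~\ref{h2}.
\begin{enumerate}[(i)]
\item If {\rm(HS)} and {\rm(S)} hold, then $P_n$ and $Q_n$ are mutually contiguous,
\[
\frac{dP_n}{dQ_n}-\rho_n\to0\quad\text{in probability},\qquad\text{and}\qquad \tv{P_n-Q_n}\to\E|\rho-1|<2 .
\]
\item If {\rm(HS)} or {\rm(S)} fails, then $\tv{P_n-Q_n}\to2$.
\end{enumerate}
\end{thm}

In case (i), the urn is therefore asymptotically a mean-field Gibbs measure with pair potential $K$. Its law depends on $(\MM_0,\RR)$ only through $\pi$ and $\Sigma$, up to $o(1)$ in total variation. Moreover, no test based on $N_n$ can consistently separate two such urns with the same $\pi$.

For balanced urns, \eqref{eq:Sigma} is the covariance found in \cite{JMV}. That paper allows random replacements and makes its spectral assumptions in weighted supremum norms, so its hypotheses and ours are not comparable. Along the way we prove the central limit theorem for every $f\in L^2(\pi)$ under (S) alone, without balance (Proposition~\ref{prop:clt}).

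The closest results in total variation that we know concern other models. Mossel \& Peres \cite{MP} showed that, below the Kesten--Stigum threshold, the colour counts of a finite-state Markov chain on a tree forget the root. Roos \cite{Roos} and Han \& Niles-Weed \cite{HNW} compared unordered \emph{independent} samples with i.i.d.\ ones, and Lemma~\ref{lem:merge} is a version of their bounds. Limits of the form $\rho$ are familiar from mean-field particle systems \cite{Sz}.

\subsection{Critical and large urns}

Assume now that $\RR_x$ has a density $r(x,\cdot)$ with $0<\inf r\le\sup r<\infty$. Then $R$ is compact, and $H=U\oplus V'$, where $U$ and $V'$ are the spectral subspaces of $R$ for $\{\Re z<1/2\}$ and $\{\Re z\ge1/2\}$. The space $V'$ has finite dimension $d$. Let $V$ be the orthogonal complement of $U$ in $H$. Choose bases $(\psi_j)$ of $V'$ and $(\phi_j)$ of $V$ with $\ip{\phi_i}{\psi_j}=\ind_{i=j}$; these functions are bounded. For a signed measure $\mu$, or its density, put
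\[
\Pi\mu=\sum_{j=1}^d\mu(\psi_j)\,\phi_j\in V,\qquad\text{and let}\qquad q_n=1+\frac{\Pi N_n}n .
\]
We reset $q_n=1$ if this function does not take its values in $[1/2,2]$, an event whose probability tends to zero. Thus $q_n$ is a random probability density in the $d$-dimensional space $1+V$. Let
\[
Q_n^\star=\E\,Q_n^{q_n}
\]
be the corresponding mixture of i.i.d.\ laws. Finally, define $\Sigma$ on $U$ by \eqref{eq:Sigma}, let $K=I-\Sigma^{-1}$ on $U$ and $K=0$ on $U^\perp$, and define $\rho_n$ and $\rho$ by \eqref{eq:rho}.

\begin{thm}\label{th:large}
Assume Hyp~\ref{h1}, that $0<\inf r\le\sup r<\infty$, and that $\MM_0$ has a bounded density. Then $P_n$ and $Q_n^\star$ are mutually contiguous,
\[
\frac{dP_n}{dQ_n^\star}-\rho_n\to0\quad\text{in probability},\qquad\text{and}\qquad\tv{P_n-Q_n^\star}\to\E|\rho-1|<2 .
\]
\end{thm}

No condition is imposed on the eigenvalues: they may be complex, critical, or have Jordan blocks. All the non-Gaussian behaviour of the urn is carried by the $d$ numbers $N_n(\psi_j)$.

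\subsection{Transfer of limit theorems and a de Finetti theorem}

Under (S) we set $U=H$, $V=V'=\{0\}$ and $\Pi=0$, so that $q_n=1$ and $Q_n^\star=Q_n$. For a configuration $N$ of $n$ points and $f\in U$, let $Z_n(f)=N(f)/\sqrt n$. Under $Q_n^\star$, $Z_n$ converges to a white noise $Z$ on $U$. We view $\rho$ as a function of $Z$, the $G_j$ being the coordinates of $Z$ in an eigenbasis of $K$.

\begin{cor}\label{cor:transfer}
In the setting of Theorem~\ref{th:main}(i) or of Theorem~\ref{th:large}:
\begin{enumerate}[(a)]
\item A sequence of events has probability tending to one under $P_n$ if and only if it does under $Q_n^\star$.
\item Let $S_n$ be any statistic of the configuration, with values in a Polish space. Assume that, under $Q_n^\star$, it converges in law to $S$ jointly with the finite-dimensional marginals of $Z_n$. Then $\E\,g(S_n(N_n))\to\E[g(S)\rho]$ for every bounded continuous $g$.
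\end{enumerate}
\end{cor}

If $S$ is independent of $Z$, the limit law is unchanged. If $(S,Z)$ is centred Gaussian with $\E[SZ(f)]=\ip\psi f$ for some $\psi\in U$, the variance of $S$ changes by $\ip\psi{(\Sigma-I)\psi}$. Here are three instances, for urns as in Theorem~\ref{th:main}(i).
\begin{itemize}
\item Poisson limit theorems for the points falling in sets of $\pi$-measure $O(1/n)$ hold unchanged. This includes the classical limit laws of extremes.
\item Every countable $\pi$-Donsker class is a Donsker class for the urn, with covariance $\Sigma$, since asymptotic equicontinuity is transferred by (a).
\item If $\pi$ is uniform on the unit square, the Wasserstein distance from $N_n/n$ to $\pi$ is of order $\sqrt{\log n/n}$ with high probability, by \cite{AKT}.
\end{itemize}

\begin{cor}\label{cor:finetti}
In the setting of Theorem~\ref{th:main}(i) or of Theorem~\ref{th:large}, $P_n$ is within $o(1)$ in total variation of a mixture of laws of unordered i.i.d.\ samples if and only if $\Sigma\ge I$ on $U$.
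\end{cor}

\subsection{Examples and open problems}

\subsubsection{Examples}

For a balanced urn with a reversible kernel, $\Sigma=(I-2R)^{-1}$ and $K=2R$ on $U$.

\medskip\noindent{\bf The autoregressive urn --}
Let $\RR_x=\mathcal N(\tau x,1-\tau^2)$ with $|\tau|<1$, and $\MM_0=\RR_0$. Then $\pi=\mathcal N(0,1)$, (HS) holds, and the eigenvalues on $H$ are $\tau^j$, $j\ge1$. The draws are contiguous to a Gaussian sample exactly when $-1/\sqrt2<\tau<1/2$. In that case
\[
\log\frac{dP_n}{dQ_n}=\frac1n\sum_{i\ne j}\big(r(x_i,x_j)-1\big)+\sum_{j\ge1}\Big(\tau^j+\frac12\log(1-2\tau^j)\Big)+o_\P(1).
\]

\noindent{\bf The heat kernel --}
Let $\RR_x$ be the law at time $t$ of Brownian motion on a compact connected manifold. Theorem~\ref{th:large} applies for every $t>0$. Since $R\ge0$, the draws are a mixture of i.i.d.\ samples up to $o(1)$, although the urn is large when $t$ is small.

\medskip\noindent{\bf An invisible reinforcement --}
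On the circle, let $r(x,y)=1+\sin(y-x)$. Then $R$ is antisymmetric on $H$, so $\Sigma=I$ and $\tv{P_n-Q_n}\to0$.

\medskip\noindent{\bf The queue --}
The $M/M/\infty$ example of \cite{MM} is the reversible chain on $\mathbb N$ that jumps from $x$ to $x+1$ with probability $\lambda/(\lambda+x\mu)$, and to $x-1$ otherwise. The squared Hilbert--Schmidt norm $\sum_{x,y}\RR_x(\{y\})\RR_y(\{x\})$ diverges like the harmonic series. For all $\lambda$ and $\mu$, the draws can thus be told apart from an i.i.d.\ sample.

\subsubsection{Open problems}

Theorem~\ref{th:large} assumes more than (HS), and we do not know whether (HS) suffices for a comparable description of large urns. Urns without an invariant probability measure, such as the random walk urns of \cite{MM}, are not covered. Our proofs give no rate of convergence.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains estimates on the urn, on unordered samples and on Gaussian measures. Section~\ref{sec:pos} proves Theorems~\ref{th:main}(i) and~\ref{th:large} together, and then the corollaries. Section~\ref{sec:neg} proves Theorem~\ref{th:main}(ii).

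\section{Preliminary results}\label{sec:prelim}

\subsection{Notation}

We call \emph{Case I} the setting of Theorem~\ref{th:main}(i), and \emph{Case II} that of Theorem~\ref{th:large}; Hyp~\ref{h2} holds in both. The letters $c,C$ denote positive constants, and $\omega(T)$ denotes quantities that tend to $0$ as $T\to\infty$. Each $X_k$ has an absolutely continuous law, so $\pi$-null sets play no role. Let $a_k=\MM_k(\PP)$ and note that $a_k\ge c(k+1)$.

In Case II, Jentzsch's theorem \cite[Theorem V.6.6]{Sch} says that the spectral radius of $R$ is an algebraically simple eigenvalue with a positive eigenfunction, and that the other eigenvalues are smaller in modulus. Since $\pi\RR=\pi$, this radius is $1$. Hence, both under (S) and in Case II, there are $0<\theta<1/2<\alpha<1$ such that, for $s\ge0$,
\begin{equation}\label{eq:semigroup}
\|e^{sR}f\|\le Ce^{\theta s}\|f\|\quad(f\in U),\qquad \|e^{sR}f\|\le Ce^{\alpha s}\|f\|\quad(f\in H).
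\end{equation}
The function $h=1+(I-R|_H)^{-1}(b-1)$ satisfies $Rh=h$ and $\pi(h)=1$. It is the limit of $e^{-s}e^{sR}1$, so $h\ge0$. Hyp~\ref{h2} gives $\MM_0(h)>0$: either $h=1$, or $\MM_0(h)=\MM_0\RR^j(h)>0$ for some $j$.

Let $R^*$ be the adjoint of $R$ in $L^2(\pi)$, and $A$ the adjoint of $R|_H$ in $H$. Then $R^*1=1$ and $R^*g=Ag+\ip gb$ for $g\in H$. The space $V$ is the spectral subspace of $A$ for $\{\Re z\ge1/2\}$, and $\Pi$ is the spectral projection onto it. Its adjoint $\Pi^*$ projects onto $V'$ along $U$. In Case II, $V=AV$ and $V'=RV'$ consist of bounded functions. We fix orthonormal bases of $V$ and of $U$ made of bounded functions, and denote the second by $(e_i)$.

In Cases I and II, let $p_k$ be the density of $\MM_k/a_k$. The kernel $r^\circ(x,y)=r(x,y)-b(x)$ has zero integral in each variable, and $Ag=\int g(x)r^\circ(x,\cdot)\,\pi(dx)$. Viewing $r^\circ$ as the $H$-valued function $x\mapsto r^\circ(x,\cdot)$, we have
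\begin{equation}\label{eq:pk}
a_k=a_0+N_k(b),\qquad a_k(p_k-1)=a_0(p_0-1)+N_k(r^\circ).
\end{equation}

\subsection{A first moment estimate}

For a separable Hilbert space $\mathsf H$, let $U\otimes\mathsf H$ be the space of $\varphi\in L^2(\pi;\mathsf H)$ whose coordinates belong to $U$, and define $H\otimes\mathsf H$ likewise. The bounds \eqref{eq:semigroup} extend to these spaces.

\begin{lem}\label{lem:moment}
Assume {\rm(S)} or Case II. Then $N_k(\varphi)/k\to0$ almost surely for every $\varphi\in H\otimes\mathsf H$. Moreover, there is an almost surely finite random variable $\Lambda$ such that, for every $L>0$,
\[
\E\big[\ind_{\Lambda\le L}\|N_k(\varphi)\|\big]\le C_L\|\varphi\|\sqrt k\qquad(k\ge1,\ \varphi\in U\otimes\mathsf H).
\]
\end{lem}

\begin{proof}
We use the embedding of \cite{AK}. Let $\xi_t$ be the configuration at time $t$ of the process in which points appear with intensity $\MM_0+\xi_t\RR$, and let $\tilde\xi$ be the compensated point measure. If $t_k$ is the $k$-th jump time, we may take $N_k=\xi_{t_k}$.

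The mean intensity at time $s$ has density $m_s=e^{sR^*}(a_0p_0)$, where $a_0p_0$ is the density of $\MM_0$. Under (S), writing $f=\pi(f)h+f'$ with $f'\in H$ gives $\|m_s-\MM_0(h)e^s\|\le Ce^{\theta s}$. In Case II, $m_s\le Ce^s$ by positivity. In both cases $m_s\le C_0e^s+w_s$, with $w_s\ge0$ and $\|w_s\|\le Ce^{\theta s}$. Outside the set $B_s=\{m_s\le2C_0e^s\}$ we have $m_s\le2w_s$.

Take a deterministic integrand $\varphi_s\in L^2(\pi;\mathsf H)$. Apply Doob's $L^2$ inequality to $\varphi_s\ind_{B_s}$, and bound the contribution of $\varphi_s\ind_{B_s^c}$ in $L^1$ by the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:max}
\E\sup_{t'\le t}\Big\|\int_0^{t'}\!\!\int\varphi_s\,d\tilde\xi\Big\|\le C\Big(\int_0^te^s\|\varphi_s\|^2ds\Big)^{1/2}+C\int_0^te^{\theta s}\|\varphi_s\|\,ds .
\end{equation}
By variation of constants,
\[
\xi_t(\varphi)=\int_0^t\MM_0(e^{sR}\varphi)\,ds+\int_0^t\!\!\int e^{(t-s)R}\varphi\,d\tilde\xi .
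\]
By \eqref{eq:semigroup} and \eqref{eq:max}, $\E\|\xi_t(\varphi)\|$ is at most $C\|\varphi\|e^{t/2}$ on $U\otimes\mathsf H$, and at most $C\|\varphi\|e^{\alpha t}$ on $H\otimes\mathsf H$. The same two bounds hold for $\E\sup_{s\le t}\|\xi_s(\varphi)\|$, by \eqref{eq:max} and the identity
\[
\xi_t(\varphi)=\int_0^t\big(\MM_0(\varphi)+\xi_s(R\varphi)\big)\,ds+\int_0^t\!\!\int\varphi\,d\tilde\xi .
\]
In particular, $e^{-t}\xi_t(\varphi)\to0$ almost surely for $\varphi\in H\otimes\mathsf H$.

The martingale $e^{-t}(\MM_0(h)+\xi_t(h))=\MM_0(h)+\int_0^t\!\int e^{-s}h\,d\tilde\xi$ is uniformly integrable by \eqref{eq:max}. Its limit $\Omega$ has mean $\MM_0(h)>0$, and $e^{-t}\xi_t(\PP)\to\Omega$ because $1-h\in H$.

The process is a superposition of independent families, founded at the points of a Poisson process of intensity $ds\otimes\MM_0$. Consider the event that the families founded after time $j$ have total size at least $\delta e^t$, for some $\delta>0$ and all large $t$. These events decrease with $j$, and by time-homogeneity each has probability $\P(\Omega>0)>0$. Their intersection is a tail event, so $\Omega>0$ almost surely.

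Thus $ke^{-t_k}\to\Omega\in(0,\infty)$, which gives the first claim and shows that $\Lambda=\sup_k(t_k-\log k)$ is finite. On $\{\Lambda\le L\}$ we have $\|N_k(\varphi)\|\le\sup_{s\le L+\log k}\|\xi_s(\varphi)\|$, which gives the second.
\end{proof}

\begin{cor}\label{cor:tight}
In Cases I and II, $a_k/k\to1$, $\|p_k-1\|\to0$ and $\Pi N_k/k\to0$ almost surely. The sequence $k^{-1/2}a_k(I-\Pi)(p_k-1)$ is tight in $H$, and
\begin{equation}\label{eq:sum}
\sum_{j<k}\|(I-\Pi)(p_j-1)\|=O_\P(\sqrt k).
\end{equation}
\end{cor}

\begin{proof}
The limits follow from \eqref{eq:pk} and Lemma~\ref{lem:moment}. The function $\varphi(x)=(I-\Pi)r^\circ(x,\cdot)$ belongs to $U\otimes H$, since $\ip{\varphi(x)}g=R(I-\Pi^*)g(x)$ for $g\in H$. Applying the lemma to $\varphi$ gives \eqref{eq:sum}. Applying it to the projections of $\varphi$ off the first $J$ coordinates of $H$, whose norms tend to $0$ with $J$, gives tightness.
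\end{proof}

\subsection{Auxiliary results on unordered samples}

Write $\chi^2(p|q)=\int(p-q)^2q^{-1}\,d\pi$. The tensorisation of the Hellinger distance gives
\begin{equation}\label{eq:hell}
\tv{Q_n^q-Q_n^{q'}}\le C\sqrt n\,\|q-q'\|\qquad\text{if }q\ge1/4 .
\end{equation}

\begin{lem}\label{lem:one}
Let $|F|\le1$ and $G(x)=\E F(\delta_x+Y)$, where $Y$ has law $Q_j^q$. Then the variance of $G$ under the density $q$ is at most $1/(j+1)$.
\end{lem}

\begin{proof}
Take $j+1$ i.i.d.\ points $Y_i$. The variables $G(Y_i)-\E G(Y_i)$ are the projections of $F(\sum_i\delta_{Y_i})$ onto $j+1$ orthogonal subspaces. Apply Bessel's inequality.
\end{proof}

The next lemma and its proof follow \cite{Roos,HNW}.

\begin{lem}\label{lem:merge}
Let $p^1,\dots,p^n$ be probability densities with average $q$, and let $s=\frac1n\sum_k\chi^2(p^k|q)$. If $s\le1/(2e)$, the law of the unordered sample of independent points with densities $p^1,\dots,p^n$ is within $4s$ of $Q_n^q$ in total variation.
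\end{lem}

\begin{proof}
In this proof, norms are relative to $q\pi$. Put $g_k=p^k/q-1$, so that $\sum_kg_k=0$. Let $\Gamma_j$ be the symmetrisation of $\sum_{|J|=j}\bigotimes_{k\in J}g_k$. The density of the unordered sample with respect to $Q^q_n$ is
\[
1+\sum_{j\ge2}\binom nj^{-1}\sum_{|J|=j}\Gamma_j(x_J).
\]
The terms are orthogonal, so the squared $L^2$ distance from this density to $1$ is $\sum_{j\ge2}\|\Gamma_j\|^2/\binom nj$.

Let $(z_k)$ be a circular complex Gaussian vector with $\E z_k\bar z_l=\ip{g_k}{g_l}$, and let $\sigma_j$ be its $j$-th elementary symmetric polynomial. Wick's formula gives $j!\,\|\Gamma_j\|^2=\E|\sigma_j|^2$. Since $\sum_kz_k=0$, we have $|\prod_k(1+wz_k)|\le\exp(\frac12|w|^2\sum_k|z_k|^2)$ for all complex $w$. Cauchy's estimate then yields $|\sigma_j|^2\le(e\sum_k|z_k|^2/j)^j$. By Minkowski's inequality, $\E(\sum_k|z_k|^2)^j\le j!\,(ns)^j$. As $\binom nj\ge(n/j)^j$, the squared distance is at most $\sum_{j\ge2}(es)^j\le16s^2$.
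\end{proof}

\subsection{A Gaussian computation}

We work in Case I or II, and identify Gaussian processes indexed by $H$ with laws on sequences, through our basis. Let $\gamma$ be the law of white noise on $H$. We use the Feldman--H\'ajek theorem \cite{Bog}: a centred Gaussian law with bounded invertible covariance is equivalent to $\gamma$ if its covariance minus $I$ is Hilbert--Schmidt, and is singular to $\gamma$ otherwise. We also use that Gaussian laws converge in total variation when their covariances converge in Hilbert--Schmidt norm to an invertible limit, as the formula for their relative entropy shows.

For $T\ge1$, $\eps=e^{-T}$ and $u\in(I-\Pi)H$, let $\nu$ be the Gaussian law with mean and covariance
\begin{equation}\label{eq:nu}
f\mapsto\frac1{\sqrt{1-\eps}}\int_0^T\ip u{e^{sR}f}\,ds,\qquad B_T(f,g)=\frac1{1-\eps}\int_0^Te^{-s}\ip{e^{sR}f}{e^{sR}g}\,ds .
\end{equation}
Let $\nu^\sharp$ be the law of $f\mapsto Z(f)+Z'(\Pi^*f)$, where $Z\sim\gamma$ and $Z'\sim\nu$ are independent.

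\begin{lem}\label{lem:gauss}
The operator $\Sigma$ is invertible on $U$, and $\Sigma-I$ is Hilbert--Schmidt. The law $\rho\gamma$ is centred Gaussian with covariance $\Sigma$ on $U$ and $I$ on $V$, and
\[
\tv{\nu-\rho\,\nu^\sharp}\le\omega(T)+Ce^{\theta T}\|u\| .
\]
\end{lem}

\begin{proof}
Since $\|e^{sR}f\|\ge e^{-s\|R\|}\|f\|$, we have $B_T\ge cI$ and $\Sigma\ge cI$. Let $E_s=e^{sR}|_U$. Then
\[
\|E_s-I\|_{\rm HS}\le\|R\|_{\rm HS}\int_0^s\|E_t\|\,dt\le Ce^{\theta s},
\]
so $\|E_s^*E_s-I\|_{\rm HS}\le Ce^{2\theta s}$. As $2\theta<1$, it follows that $\Sigma-I$ is Hilbert--Schmidt, and that the restriction of $B_T$ to $U$ tends to $\Sigma$ in Hilbert--Schmidt norm. In an eigenbasis of $K$, $\rho=\prod_j(1-\kappa_j)^{1/2}e^{\kappa_jG_j^2/2}$, which is the stated Gaussian density.

Since $u\perp V'$, the mean of $\nu$ vanishes on $V'$. By \eqref{eq:semigroup} its norm is at most $Ce^{\theta T}\|u\|$. Removing it does not change $\nu^\sharp$, and changes $\nu$ by at most $Ce^{\theta T}\|u\|$, because $B_T\ge cI$. We may thus assume $u=0$.

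As $\Pi^*$ vanishes on $U$ and $\rho$ depends only on the $U$-coordinates, $\rho\,\nu^\sharp$ is the law of $G(f)+Z'(\Pi^*f)$, with $G\sim\rho\gamma$ independent of $Z'$. The eigenvalues of $R$ on $V'$ have real part at least $1/2$, so $\int_0^\infty e^{-s}\|e^{sR}\psi\|^2ds=\infty$ for all non-zero $\psi\in V'$. By compactness of the unit sphere of $V'$, a $B_T$-orthonormal basis $(\psi_j^T)$ of $V'$ satisfies $\|\psi_j^T\|\to0$ as $T\to\infty$.

We compare the two laws in the coordinates given by $(e_i)$ and $(\psi_j^T)$. The covariance of $\rho\,\nu^\sharp$ tends to $\Sigma\oplus I$ in Hilbert--Schmidt norm, because $G(\psi_j^T)\to0$ in $L^2$. For $\nu$, only the cross terms remain to be checked. For a unit vector $f\in U$, split the integral defining $B_T$ at a fixed $T_0$, and use the Cauchy--Schwarz inequality on the second part:
\[
|B_T(f,\psi_j^T)|\le C_{T_0}\|\psi_j^T\|+Ce^{-(1/2-\theta)T_0}.
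\]
Hence the covariance of $\nu$ also tends to $\Sigma\oplus I$ in Hilbert--Schmidt norm.
\end{proof}

\section{Proofs of Theorems~\ref{th:main}(i) and~\ref{th:large}}\label{sec:pos}

We work in Case I or II. Fix $T\ge1$ and set $\eps=e^{-T}$, $m=\lceil\eps n\rceil$ and $\ell=n-m$. Let
\[
\hat q=1+\frac{\Pi(N_n-N_m)}\ell ,
\]
reset to $1$ if it does not take its values in $[1/2,2]$. Let $Y$ be a configuration whose conditional law given $\FF_n$ is $Q_\ell^{\hat q}$. In Case I, $Y$ is simply an independent sample from $\pi$.

Throughout, $\Phi$ is a bounded Lipschitz function of finitely many coordinates $Z(e_i)$. For a measure $\mu$, we write $\Phi(\mu)$ for its value at $(\mu(e_i))_i$. Such functions approximate $\rho$ in $L^1(\gamma)$.

\subsection{The late draws}

\begin{prop}\label{prop:late}
We have
\[
\limsup_n\ \sup_{|F|\le1}\Big|\E F(N_n)-\E\big[F(N_m+Y)\,\Phi(Y/\sqrt\ell)\big]\Big|\le\|\rho-\Phi\|_{L^1(\gamma)}+\omega(T).
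\]
\end{prop}

\begin{proof}
Given $\FF_m$, the late draws depend only on $a_m$ and $p_m$. Write
\[
p_m=1+v_m+\frac{\sqrt n}{a_m}\,u_n,\qquad v_m\in V,\quad u_n\in(I-\Pi)H .
\]
In Steps 1--4 we fix a deterministic sequence of such states, with $a_m/m\to1$, $v_m\to0$ and $u_n\to u$ in $H$. We denote by $\bP$ the resulting law of $(X_{m+1},\dots,X_n)$.

\medskip\noindent{\it Step 1: an independent reference sequence.}
Starting from $\bar a_m=a_m$ and $\bar p_m=1+v_m$, define numbers $\bar a_k$ and probability densities $\bar p_k=1+v_k$ by $\bar a_{k+1}\bar p_{k+1}=\bar a_k\bar p_k+R^*\bar p_k$. Equivalently,
\[
\bar a_{k+1}=\bar a_k+1+\ip{v_k}b,\qquad \bar a_{k+1}v_{k+1}=\bar a_kv_k+Av_k .
\]
For large $n$ the $\bar p_k$ are non-negative, so $\bar a_k\ge a_m$. Also $v_k\in V$, and Gronwall's lemma shows that $\|v_k\|_\infty\to0$ and $\bar a_k/k\to1$, uniformly in $m\le k\le n$. Let $\bar q=\ell^{-1}\sum_{k=m}^{n-1}\bar p_k$. In Case I all these densities equal $1$.

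Let $\bQ$ be the law under which the $X_{k+1}$, $m\le k<n$, are independent with densities $\bar p_k$. Put $\Delta_k=\sum_{m\le i<k}(\delta_{X_{i+1}}-\bar p_i\pi)$. Subtracting the recursions for $p_k$ and $\bar p_k$ gives
\begin{equation}\label{eq:diff}
a_k=\bar a_k+\Delta_k(b),\qquad a_k(p_k-\bar p_k)=\sqrt n\,u_n+\Delta_k(r^\circ)-\Delta_k(b)\,v_k .
\end{equation}

\noindent{\it Step 2: the likelihood ratio of the ordered sequence.}
Under $\bQ$, the process $W^n_t=n^{-1/2}\Delta_{m\vee\lfloor tn\rfloor}$, $t\in[\eps,1]$, converges to a cylindrical Brownian motion $W$ on $H$ with $W_\eps=0$. Jointly, $W^n(r^\circ)$ converges in the Skorokhod space of $H$-valued paths to the continuous process $AW$. To see this, approximate $r^\circ$ in $L^2(\pi\otimes\pi)$ by finite sums of products of basis functions, and bound the remainder by Doob's inequality.

Let $g_k=p_k/\bar p_k-1$. By \eqref{eq:diff}, the $L^2(\pi)$-valued process $\sqrt n\,g_{m\vee\lfloor tn\rfloor}$ converges, jointly with $W^n$, to
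\[
\beta_t=\frac{u+AW_t}t .
\]
The likelihood ratio is $D_n=d\bP/d\bQ=\prod_k(1+g_k(X_{k+1}))$, and the $g_k(X_{k+1})$ are $\bQ$-martingale differences. With probability arbitrarily close to one, all the $\sqrt n\,g_k$ lie in a fixed compact subset of $L^2(\pi)$, whose elements have uniformly integrable squares. The conditional Lindeberg condition therefore holds, and
\[
\log D_n=\sum_kg_k(X_{k+1})-\frac12\sum_k\ip{\bar p_k}{g_k^2}+o_\bQ(1).
\]
Replace $\sqrt n\,g_k$ by an adapted step process with finitely many coordinates. By Lenglart's inequality, the resulting error in the first sum is small in probability. Hence $(W^n,D_n)$ converges in law to $(W,D)$, where
\[
D=\exp\Big(\int_\eps^1\ip{\beta_t}{dW_t}-\frac12\int_\eps^1\|\beta_t\|^2dt\Big).
\]
The process $\beta$ is continuous and Gaussian, so Fernique's theorem and Novikov's criterion, applied on short intervals, give $\E D=1$. It follows that $(D_n)$ is uniformly integrable.

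By Girsanov's theorem, under the measure with density $D$ we have $dW=\beta\,dt+dW'$, where $W'$ is a cylindrical Brownian motion. For $f\in H$ and $f_t=e^{R\log(1/t)}f$, this gives $d(W_t(f_t))=\ip u{f_t}\,dt/t+\ip{f_t}{dW'_t}$. Thus $Z=W_1/\sqrt{1-\eps}$, which has law $\gamma$ under the original measure, has the law $\nu$ of \eqref{eq:nu} under the new one. In other words,
\begin{equation}\label{eq:cond}
\E[D\mid Z]=\frac{d\nu}{d\gamma}(Z).
\end{equation}
In particular, under $\bP$, the process $\Delta_n/\sqrt\ell$ converges in law to $\nu$.

\medskip\noindent{\it Step 3: forgetting the order.}
Let $F_n$ be functions of $N_n-N_m$ with $|F_n|\le1$. Passing to a subsequence, assume that $(F_n,W^n)$ converges in law under $\bQ$ to $(F_\infty,W)$.

Let $\eta$ be a step function on $[\eps,1]$ whose values are finite combinations of basis functions of $H$, and let $\bar\eta$ be its average. Define $\EE_n(\eta)$ as $\exp(n^{-1/2}\sum_k\eta_{k/n}(X_{k+1}))$ divided by its $\bQ$-mean. These variables are bounded in $L^2(\bQ)$. They converge jointly with $W^n$ to $\EE(\eta)=\exp(\int\ip\eta{dW}-\frac12\int\|\eta\|^2dt)$.

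Under $\EE_n(\eta)\bQ$ the points are independent, with densities $\bar p_k+n^{-1/2}\eta_{k/n}+o(n^{-1/2})$, the error being uniform. By Lemma~\ref{lem:merge} and \eqref{eq:hell},
\begin{equation}\label{eq:tilt}
\text{the law of $N_n-N_m$ under $\EE_n(\eta)\bQ$ is within $o(1)$ of }Q_\ell^{\bar q+\bar\eta/\sqrt n}.
\end{equation}
This depends on $\eta$ only through $\bar\eta$. Hence $\E[F_\infty\EE(\eta)]=\E[F_\infty\EE(\bar\eta)]$, and $\EE(\bar\eta)=\E[\EE(\eta)\mid Z]$. The exponentials $\EE(\eta)$ span a dense subspace of the integrable functionals of $W$. Therefore $\E[F_\infty D]=\E[F_\infty\E[D\mid Z]]$, and by \eqref{eq:cond},
\begin{equation}\label{eq:lim1}
\E_\bP F_n=\E_\bQ[F_nD_n]\longrightarrow\E\Big[F_\infty\frac{d\nu}{d\gamma}(Z)\Big].
\end{equation}

\noindent{\it Step 4: the law of $Y$.}
Since $\bar p_k-1\in V$, we have $\hat q=\bar q+w_n/\sqrt\ell$ with probability tending to one, where $w_n=\Pi\Delta_n/\sqrt\ell$. Under $\bP$, $w_n$ converges in law to $\sum_jZ'(\psi_j)\phi_j$, with $Z'\sim\nu$.

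Suppose first that $w_n\to w$ is deterministic. Apply \eqref{eq:tilt} with the constant function $\eta=w/\sqrt{1-\eps}$, together with \eqref{eq:hell}. Noting that $\ip{\bar p_k}{e_i}=0$, we get
\[
\E\big[F_n(Y)\Phi(Y/\sqrt\ell)\big]\to\E\big[F_\infty\Phi(Z)e^{Z(w)-\|w\|^2/2}\big].
\]
This holds for every convergent sequence $w_n$, so we may integrate over the law of $w_n$:
\begin{equation}\label{eq:lim2}
\E\big[F_n(Y)\Phi(Y/\sqrt\ell)\big]\longrightarrow\E\Big[F_\infty\Phi(Z)\frac{d\nu^\sharp}{d\gamma}(Z)\Big].
\end{equation}
The limits \eqref{eq:lim1} and \eqref{eq:lim2} differ by at most $\tv{\nu-\Phi\nu^\sharp}$. The $U$-coordinates are a white noise under $\nu^\sharp$, so Lemma~\ref{lem:gauss} bounds this by
\begin{equation}\label{eq:err}
\|\rho-\Phi\|_{L^1(\gamma)}+\omega(T)+\min\big(2,Ce^{\theta T}\|u\|\big).
\end{equation}

\noindent{\it Step 5: averaging over the state at time $m$.}
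The functions $F_n$ were arbitrary. Thus \eqref{eq:err} bounds the $\limsup$ of the conditional total variation error along every sequence of states as above. By compactness, this bound is uniform when $u_n$ ranges over a compact set and $|a_m/m-1|+\|v_m\|$ is at most a given sequence tending to zero.

Corollary~\ref{cor:tight} shows that the random state meets these requirements with probability arbitrarily close to one. It also shows that $\|u_n\|\sqrt{n/m}$ is tight, uniformly in $T$. Since $e^{\theta T}\sqrt\eps\to0$, the $\limsup$ of $\E\min(2,Ce^{\theta T}\|u_n\|)$ is $\omega(T)$.
\end{proof}

\subsection{The early draws}

\begin{prop}\label{prop:early}
We have $\limsup_n\tv{\operatorname{Law}(N_m+Y)-Q_n^\star}\le\omega(T)$.
\end{prop}

\begin{proof}[Proof in Case I]
Let $\sigma$ be the minimum of $m$ and the first $k$ for which $\sum_{j\le k}\|p_j-1\|>\eps^{1/4}\sqrt n$. This is a stopping time, and $\limsup_n\P(\sigma<m)\le\omega(T)$ by \eqref{eq:sum}.

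Let $\mathcal H_k$ consist of the first $k\wedge\sigma$ draws, completed to $n$ points by independent samples from $\pi$. Then $\mathcal H_0$ has law $Q_n$, and $\mathcal H_m$ can be taken equal to $N_m+Y$ on $\{\sigma=m\}$. For $|F|\le1$, let $G_k(x)=\E[F(N_k+\delta_x+Y')\mid\FF_k]$, where $Y'\sim Q_{n-k-1}$ is independent of the urn. Then
\[
\E F(\mathcal H_{k+1})-\E F(\mathcal H_k)=\E\big[\ind_{k<\sigma}\ip{p_k-1}{G_k}\big].
\]
By Lemma~\ref{lem:one}, $|\ip{p_k-1}{G_k}|\le\|p_k-1\|/\sqrt\ell$. Summing over $k<m$, the distance in the statement is at most $2\P(\sigma<m)+\eps^{1/4}\sqrt{n/\ell}$.
\end{proof}

\begin{proof}[Proof in Case II]
Here $p_k\le C$ for $k\ge0$, and $p_k\ge c$ for $k\ge1$. Given $\FF_n$ and $Y$, let $X'_1,\dots,X'_m$ be independent with densities $p_0,\dots,p_{m-1}$. This is a decoupled tangent sequence in the sense of \cite{PG}. Set
\[
\mathcal H_k=\sum_{i\le k}\delta_{X_i'}+\sum_{k<i\le m}\delta_{X_i}+Y,\qquad 0\le k\le m .
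\]

\noindent{\it From $\mathcal H_0=N_m+Y$ to $\mathcal H_m$.}
Fix $1\le k\le m$ and condition on $\FF_{k-1}$ and $X_1',\dots,X'_{k-1}$. Let $\Xi=(X_{k+1},\dots,X_n)$, and let $\bP_x$ be its law given $X_k=x$. If we change the value of $X_k$ and keep the other draws, each $p_j$ with $j\ge k$ changes by at most $C/j$ in supremum norm. Conditioning successively, we get
\[
\chi^2(\bP_x|\bP_{x'})\le\prod_{j\ge k}\big(1+Cj^{-2}\big)-1\le C/k\qquad\text{for all }x,x'.
\]
The pair $(X'_k,\Xi)$ has the same marginals as $(X_k,\Xi)$, and its components are independent. Let $L$ be the density of the second pair with respect to the first. By convexity of $\chi^2$, $\E(L(X_k',\Xi)-1)^2\le C/k$.

The configurations $\mathcal H_{k-1}$ and $\mathcal H_k$ differ only in their $k$-th point. For $|F|\le1$, let $G(x,\Xi)$ be the value of $F$ when this point is $x$, averaged over $Y\sim Q^{\hat q}_\ell$. This is well defined because $\hat q$ is a function of $\Xi$. Then
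\[
\E F(\mathcal H_{k-1})-\E F(\mathcal H_k)=\E\big[(L(X'_k,\Xi)-1)\,G(X'_k,\Xi)\big].
\]
As $\E[L(X_k',\Xi)\mid\Xi]=1$, we may centre $G$ conditionally on $\Xi$. Since $p_{k-1}\le C\hat q$, Lemma~\ref{lem:one} bounds its conditional variance by $C/\ell$. By the Cauchy--Schwarz inequality, the difference is at most $C/\sqrt{k\ell}$ in absolute value. Summing over $k$, the laws of $\mathcal H_0$ and $\mathcal H_m$ are within $C\sqrt{m/\ell}$.

\medskip\noindent{\it From $\mathcal H_m$ to $Q_n^\star$.}
Given $\FF_n$, $\mathcal H_m$ consists of $n$ independent points with average density
\[
q'=\frac1n\Big(\sum_{k<m}p_k+\ell\hat q\Big),
\]
and $q'\ge1/4$ for large $n$. By Corollary~\ref{cor:tight}, the quantity $s$ of Lemma~\ref{lem:merge} tends to zero in probability. The conditional law of $\mathcal H_m$ is therefore within $o_\P(1)$ of $Q_n^{q'}$. With probability tending to one, neither $\hat q$ nor $q_n$ is reset, and then
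\[
n(q'-q_n)=\sum_{k<m}(I-\Pi)(p_k-1)-\sum_{k<m}\Pi\big(\delta_{X_{k+1}}-p_k\pi\big).
\]
The first sum has norm $O_\P(\sqrt m)$ by \eqref{eq:sum}. So does the second, which is a martingale with bounded increments. By \eqref{eq:hell}, $\limsup_n\E\tv{Q_n^{q'}-Q_n^{q_n}}\le\omega(T)$.
\end{proof}

\subsection{Conclusion of the proofs}

Lemma~\ref{lem:moment} gives $N_m(e_i)=O_\P(\sqrt m)$. Also $Y(e_i)=O_\P(\sqrt\ell)$, since $e_i$ is centred under every density in $1+V$. In Proposition~\ref{prop:late} we may thus replace $\Phi(Y/\sqrt\ell)$ by $\Phi((N_m+Y)/\sqrt n)$, at the cost of an error $\omega(T)$ that depends on $\Phi$. The integrand is then a bounded function of $N_m+Y$, to which Proposition~\ref{prop:early} applies.

The law $P_n$ is absolutely continuous with respect to $Q_n$, which is equivalent to $Q_n^\star$. Let $L_n=dP_n/dQ_n^\star$. Letting $T\to\infty$, we obtain
\begin{equation}\label{eq:key}
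\limsup_n\int|L_n-\Phi(Z_n)|\,dQ_n^\star\le\|\rho-\Phi\|_{L^1(\gamma)}\qquad\text{for every }\Phi .
\end{equation}

We claim that $(Z_n,\rho_n)$ converges in law to $(Z,\rho)$ under $Q_n^\star$. For $Z_n$ this is the central limit theorem given $q_n$, because $\|q_n-1\|_\infty\to0$ in probability. For $\rho_n$ we use the usual argument for degenerate $U$-statistics \cite{DM}. Let $K_J$ be the compression of $K$ to the span of $e_1,\dots,e_J$. By the law of large numbers on the diagonal,
\[
\frac1n\sum_{i\ne j}K_J(x_i,x_j)=\sum_{i,j\le J}\ip{e_i}{Ke_j}\big(Z_n(e_i)Z_n(e_j)-\ind_{i=j}\big)+o_\P(1).
\]
The kernel $K-K_J$ belongs to $U\otimes U$, so it is centred in each variable under $q_n$. As $q_n\le2$, its statistic has second moment at most $8\|K-K_J\|_{\rm HS}^2$. Letting $J\to\infty$ proves the claim.

Now let $\Phi\to\rho$ in \eqref{eq:key}. We find that $L_n-\rho_n\to0$ in probability, that $(L_n)$ is uniformly integrable, and that $L_n\to\rho$ in law. Hence $\tv{P_n-Q_n^\star}\to\E|\rho-1|$. Since $\rho>0$ and $\E\rho=1$, this limit is less than $2$, and Le Cam's first lemma \cite[Chapter~6]{vdV} gives mutual contiguity. This proves Theorems~\ref{th:main}(i) and~\ref{th:large}.\qed

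\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Part (a) is mutual contiguity. For (b), write $\E g(S_n(N_n))=\int g(S_n)L_n\,dQ_n^\star$ and use \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finetti}]
Assume $\Sigma\ge I$. Let $w$ be an independent centred Gaussian vector in the span of $e_1,\dots,e_J$, whose covariance is the compression of $\Sigma-I$ to that space. Consider the mixture $\E\,Q_n^{q_n+w/\sqrt n}$, where $w$ is reset to $0$ if the density is not non-negative.

For fixed $w$, the density of $Q_n^{q_n+w/\sqrt n}$ with respect to $Q_n^{q_n}$ is $\exp(Z_n(w)-\|w\|^2/2)+o_\P(1)$, and these densities are uniformly integrable. Averaging over $w$ and using \eqref{eq:key}, the $\limsup$ of the distance from this mixture to $P_n$ is at most $\|\rho-\rho^{(J)}\|_{L^1(\gamma)}$. Here $\rho^{(J)}$ is the Gaussian density associated with the compressed covariance. This bound tends to $0$ with $J$, and a diagonal choice of $J$ concludes.

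Conversely, suppose that $\ip f{\Sigma f}<1$ for some unit vector $f\in U$, which we may take bounded. By Corollary~\ref{cor:transfer}, $|\E e^{iN_n(f)/\sqrt n}|\to e^{-\ip f{\Sigma f}/2}>e^{-1/2}$. Also $N_n(f)/n\to0$ and $N_n(f^2)/n\to1$, by Lemma~\ref{lem:moment}. If $P_n$ were within $o(1)$ of a mixture, the variance of $f$ under the directing measure would tend to $1$ in probability. The conditional central limit theorem would then give $\limsup|\E e^{iN_n(f)/\sqrt n}|\le e^{-1/2}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}(ii)}\label{sec:neg}

In this section we assume only Hyp~\ref{h1} and Hyp~\ref{h2}.

\subsection{A conditional central limit theorem}

Fix a bounded $f\in H$ and $T\ge1$, and let $m=\lceil e^{-T}n\rceil$ as before. Put
\[
f_k=e^{R\log(n/k)}f,\qquad \sigma_T^2(f)=\int_0^Te^{-s}\|e^{sR}f\|^2ds .
\]
Let $(g_i)$ enumerate the bounded centred functions $f$, $b-1$ and $(e^{sR}f)^2-\|e^{sR}f\|^2$, for rational $s\in[0,T]$. With $b^*=\sup b$, define a seminorm on signed measures by
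\[
|\mu|_*=\sum_{i\ge1}\sum_{j\ge0}\frac{2^{-i}}{1+\|g_i\|_\infty}\,\frac{|\mu(R^jg_i)|}{(2b^*)^j},
\]
so that $|\mu\RR|_*\le2b^*|\mu|_*$. Let $\mathcal G_n$ be the set of configurations $N$ with $|N|_*\le n^{0.6}$. All the $R^jg_i$ are centred, so $|N|_*$ has mean $O(\sqrt n)$ under $Q_n$, and $Q_n(\mathcal G_n)\to1$.

\begin{lem}\label{lem:cclt}
There are random variables $S_n$, whose conditional law given $\FF_m$ converges to $\mathcal N(0,\sigma_T^2(f))$ uniformly in the past, such that
\[
\ind_{N_n\in\mathcal G_n}\Big(\frac{N_n(f)-N_m(f_m)}{\sqrt n}-S_n\Big)\to0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
Let $I_k=N_k-\sum_{j<k}\MM_j/a_j$. Doob's inequality, applied term by term, gives $\E\max_{k\le n}|I_k|_*\le C\sqrt n$. For $m\le k\le n$,
\[
N_k=N_n-(I_n-I_k)-\sum_{j=k}^{n-1}\frac{\MM_0+N_j\RR}{a_j},
\]
and $a_j\ge ce^{-T}n$. Gronwall's lemma, run backwards from $n$, yields
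\[
\max_{m\le k\le n}|N_k|_*\le C_T\Big(1+|N_n|_*+\max_{k\le n}|I_k|_*\Big).
\]
Let $\sigma$ be the first $k\ge m$ with $|N_k|_*>n^{0.7}$. We have shown that $\P(N_n\in\mathcal G_n,\ \sigma\le n)\to0$.

Let $m\le k<\sigma\wedge n$. Then $a_k=k+O(n^{0.7})$ and, expanding the exponential, $N_k(Rf_{k+1})=O(n^{0.7})$. Also $f_k-f_{k+1}=Rf_{k+1}/k+O(n^{-2})$ in supremum norm. With $\zeta_{k+1}=f_{k+1}(X_{k+1})-\MM_k(f_{k+1})/a_k$, we get
\[
N_{k+1}(f_{k+1})-N_k(f_k)=\zeta_{k+1}+N_k(Rf_{k+1})\Big(\frac1{a_k}-\frac1k\Big)+O(n^{-1})=\zeta_{k+1}+O(n^{-0.6}).
\]
For such $k$ we also have $\MM_k(f_{k+1})/a_k\to0$ and $\MM_k(g_i)/a_k\to0$ for each $i$, with deterministic bounds. Since $s\mapsto e^{sR}f$ is continuous in supremum norm, $\Var(\zeta_{k+1}\mid\FF_k)=\|f_{k+1}\|^2+o(1)$, uniformly.

For $k\ge\sigma$, redefine $\zeta_{k+1}$ as the value of $f_{k+1}$ at an independent sample from $\pi$. Let $S_n=n^{-1/2}\sum_{k=m}^{n-1}\zeta_{k+1}$. This martingale has increments $O(n^{-1/2})$, and its predictable variance is within a deterministic $o(1)$ of $\sigma_T^2(f)$. The martingale central limit theorem \cite[Corollary~3.1]{HH} gives its conditional limit. On $\{\sigma>n\}$, summing the last display gives $N_n(f)-N_m(f_m)=\sqrt n\,S_n+O(n^{0.4})$.
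\end{proof}

\subsection{When (S) fails}

A point $\lambda$ of the spectrum of $R|_H$ with maximal real part lies on its boundary, so it is an approximate eigenvalue, and $\Re\lambda\ge1/2$. Along complex unit vectors $f$ with $\|Rf-\lambda f\|\to0$, we have $\sigma_T^2(f)\to\int_0^Te^{(2\Re\lambda-1)s}ds\ge T$. Taking real or imaginary parts and approximating, we find a real bounded unit vector $f\in H$ with $\sigma_T^2(f)\ge T/2$.

Let $\mathcal A_n=\mathcal G_n\cap\{|N(f)|\le L\sqrt n\}$. By Chebyshev's inequality, $\liminf Q_n(\mathcal A_n)\ge1-L^{-2}$. Since $N_m(f_m)$ is $\FF_m$-measurable, Lemma~\ref{lem:cclt} gives $\limsup P_n(\mathcal A_n)\le C(L+1)/\sqrt T$. Letting $T\to\infty$ and then $L\to\infty$, we obtain $\tv{P_n-Q_n}\to2$.

\subsection{When (S) holds and (HS) fails}

\begin{prop}\label{prop:clt}
Under {\rm(S)}, $N_n(f)/\sqrt n$ converges in law to $\mathcal N(0,\ip f{\Sigma f})$ for every $f\in H$.
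\end{prop}

\begin{proof}
By Lemma~\ref{lem:moment} and density, we may assume that $f$ is bounded. The same lemma gives $\P(N_n\in\mathcal G_n)\to1$ and, with \eqref{eq:semigroup},
\[
\limsup_n\ n^{-1/2}\,\E\big[\ind_{\Lambda\le L}|N_m(f_m)|\big]\le C_Le^{-(1/2-\theta)T}\|f\| .
\]
Apply Lemma~\ref{lem:cclt} and let $T\to\infty$.
\end{proof}

We now show that if $\Sigma-I$ is Hilbert--Schmidt, then (HS) holds. Integrating the derivative of $e^{-s}e^{sA}e^{sR}$ over $[0,\infty)$ gives $\Sigma=I+A\Sigma+\Sigma R$ on $H$, that is,
\[
A+R=(\Sigma-I)-A(\Sigma-I)-(\Sigma-I)R .
\]
So $A+R$ is Hilbert--Schmidt on $H$. Since $H$ has codimension one, $R+R^*$ is Hilbert--Schmidt on $L^2(\pi)$. This means that the sum of the measure $\pi(dx)\RR_x(dy)$ and of its transpose has a square-integrable density. Both measures are non-negative, so each has a square-integrable density, and (HS) holds.

Thus, if (HS) fails, the Feldman--H\'ajek theorem shows that the centred Gaussian laws with covariances $\Sigma$ and $I$ are singular. For every $\delta>0$, their marginals on finitely many coordinates $e_1,\dots,e_J$ are at distance at least $2-\delta$. By Proposition~\ref{prop:clt} and the classical central limit theorem, these marginals are the limit laws of $(Z_n(e_i))_{i\le J}$ under $P_n$ and under $Q_n$. Total variation is lower semicontinuous under weak convergence, so $\liminf\tv{P_n-Q_n}\ge2-\delta$. This completes the proof of Theorem~\ref{th:main}.\qed

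\end{document}
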